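# A short proof of the compressibility theorem for periodic generalized Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fageot, Unser and Ward determined the $n$-term wavelet approximation rate of the solution of $\mathrm Ls=w$ for Gaussian white noise $w$. For Lévy noise without Gaussian part, they bounded the rate on both sides in terms of two Blumenthal–Getoor indices. Their proof rests on the Besov regularity theory of Lévy noise. We give a short proof that assumes none of that theory. Its main step is Chebyshev's inequality for the cosines of the wavelet coefficients, at one frequency and one scale. The proof also closes the gap between the two bounds and gives the exact rate.

## 1. Statement and previous work

### Setting

Let
$$
\psi(\xi)=i\mu\xi-\tfrac12\sigma^2\xi^2+\int_{\mathbb R}\bigl(e^{i\xi t}-1-i\xi t\,1_{|t|\le1}\bigr)\,\nu(dt)
$$
be a Lévy exponent. The associated *Lévy white noise* is the random zero-mean distribution $w$ on $\mathbb T^d$ such that
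$$
\mathbb E\,e^{i\langle w,\varphi\rangle}=\exp\int_{\mathbb T^d}\psi(\varphi(x))\,dx \tag{1}
$$
for all real smooth $\varphi$ of mean zero. It is *Gaussian* if $\nu=0$ and $\sigma>0$, and *sparse* if $\sigma=0$.

Write $B^\tau_p=B^\tau_{p,p}(\mathbb T^d)$. Let $s=\mathrm L^{-1}w$, where $\mathrm L$ is *$\gamma$-admissible*. This means that $\mathrm L$ is a Fourier multiplier, bijective on zero-mean distributions, which maps the zero-mean part of each $B^{\tau+\gamma}_{p,q}$ isomorphically onto that of $B^\tau_{p,q}$. In particular,
$$
s\in B^\tau_p\iff w\in B_p^{\tau-\gamma}. \tag{2}
$$

Fix $0<p_0\le\infty$ and $\tau_0\in\mathbb R$. Expand $f\in B^{\tau_0}_{p_0}$ in periodic Daubechies wavelets of class $C^k$. Let $\varepsilon_n(f)$ be the least error in $B^{\tau_0}_{p_0}$ obtainable by keeping $n$ terms, and put
$$
\kappa^{(k)}(f)=\sup\{r\ge0:\varepsilon_n(f)=O(n^{-r})\}.
$$
As in [FUW, §4.2], the wavelets are taken as smooth as needed. Precisely, the *compressibility* of $f$ is $\kappa(f)=\lim_{k\to\infty}\kappa^{(k)}(f)$. Lemma 3 shows that this limit exists and that, when finite, it is attained for all large $k$.

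We use the conventions $1/0=\infty$ and $1/\infty=0$. The two hypotheses of interest are:

- **(G)** $w$ is Gaussian and $\gamma>\tau_0+d/2$.
- **(S)** $\gamma>\tau_0+d-d/p_0$.

### Known results

Let $\beta$ be the infimum of the $b>0$ with $\limsup_{|\xi|\to\infty}|\psi(\xi)|/|\xi|^b=0$. Define $\beta'\le\beta$ in the same way with $\liminf$. The main theorem of Fageot, Unser and Ward [FUW, Theorems 4 and 5] makes two assertions. Under (G), almost surely $\kappa(s)=(\gamma-\tau_0)/d-1/2$. For sparse noise under (S), almost surely
$$
\frac{\gamma-\tau_0}{d}+\frac1\beta-1\ \le\ \kappa(s)\ \le\ \frac{\gamma-\tau_0}{d}+\frac1{\beta'}-1. \tag{3}
$$
In particular, $\kappa(s)=\infty$ if $\beta=0$.

Their proof combines the description of approximation spaces in [GH] with imported theorems on the Besov regularity of $w$:

- Veraar [V] treats Gaussian noise.
- Fageot, Fallah and Unser [FFU] prove membership in Besov spaces for Lévy noise.
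- Aziznejad and Fageot [AF] prove non-membership, which is the harder direction. They treat Gaussian, compound Poisson, finite-moment and general noises in turn. They use lower and upper moment estimates for wavelet coefficients, followed by Borel–Cantelli arguments. They leave the critical smoothness undetermined when $\beta'<\beta$ and $p<\beta$.

I know of no simpler proof in the literature. Griffiths and Riedle [GR] later gave criteria for cylindrical Lévy processes to take values in Besov spaces with $1<p<\infty$. The present problem also requires $p\le1$.

### The result

We use the original index of Blumenthal and Getoor [BG]:
$$
\alpha=\inf\Bigl\{b>0:\int_{|t|\le1}|t|^b\,\nu(dt)<\infty\Bigr\}\quad\text{if }\sigma=0,\qquad \alpha=2\quad\text{if }\sigma>0.
$$

**Theorem.** *Let $w$ be a Lévy white noise, assume (G) or (S), and put*
$$
K=\frac{\gamma-\tau_0}{d}+\frac1\alpha-1 .
$$
*Then almost surely the following hold.*

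1. *If $K>0$, then $s\in B^{\tau_0}_{p_0}$. If $K<0$, then $s\notin B^{\tau_0}_{p_0}$.*
2. *Whenever $s\in B^{\tau_0}_{p_0}$, that is, whenever $\kappa(s)$ is defined, $\kappa(s)=K$.*

Under (G) this is the Gaussian assertion of [FUW]. Section 6 shows that $\alpha=\beta$ once $\psi$ is normalized by removing a drift, which does not affect $w$. So the Theorem contains (3).

**What is new.** The main simplification is the proof of non-membership, Proposition 2(b). We average the bounded variables $\cos(\xi\langle w,\phi_\lambda\rangle)$, whose means are given directly by (1). This needs no moment estimate and no Borel–Cantelli argument, and it is the same for all noises and all $p$. It uses only a sequence of frequencies at which the exponent is large. As a result $\beta'$ plays no role, and the lower bound in (3) turns out to be the exact value.

The other ingredients are known ideas, which we prove in the short form needed here. Proposition 2(a) streamlines the moment argument of [FFU], with large jumps split off as in [AF]. Lemma 3 is Stechkin's classical rearrangement argument (see [D]) and replaces [GH]. Beyond the existence of $w$ and elementary analysis and probability, we quote only the textbook wavelet description of Besov spaces.

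## 2. Wavelets

The periodic Daubechies basis of class $C^k$ is built from $2^d-1$ real functions $\phi\in C^k(\mathbb R^d)$ of integral zero. For some integer $J$, each of them vanishes outside an open cube of side $2^J$.

For $j\ge J$, the wavelets of level $j$ are the periodizations of
$$
\phi(2^jx-m),\qquad m\in\{0,\dots,2^j-1\}^d.
$$
We denote them by $\phi_\lambda$, $\lambda\in\Lambda_j$, and write $|\lambda|=j$. They are normalized in $L^\infty$, not in $L^2$. Together with $2^{Jd}$ scaling functions, to which we also assign level $J$, they form an orthogonal basis of $L^2(\mathbb T^d)$. If $\phi_\lambda$ is generated by $\phi$ and $F$ is continuous with $F(0)=0$, then
$$
\int_{\mathbb T^d}F(\phi_\lambda(x))\,dx=2^{-jd}\int_{\mathbb R^d}F(\phi(x))\,dx. \tag{4}
$$

**Fact W** (Triebel [T, §1.3]). *Let $0<p\le\infty$, $\tau\in\mathbb R$ and $k>k(p,\tau):=\max\{\tau,\ d(1/p-1)_+-\tau\}$. Then*
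$$
f\mapsto\bigl(2^{|\lambda|(\tau+d-d/p)}\langle f,\phi_\lambda\rangle\bigr)_\lambda,
$$
*with $\lambda$ running over the whole basis, is an isomorphism of $B^\tau_p$ onto $\ell^p$. Each $f\in B^\tau_p$ is the sum of its wavelet series in the sense of distributions.*

Suppose that $f\in H^{-d}=B_2^{-d}$, $p<\infty$ and $k>\max\{d,k(p,\tau)\}$. Then $f$ is determined by its coefficients, and the finitely many scaling coefficients do not affect summability. Hence
$$
f\in B_p^\tau\iff S(f):=\sum_{j\ge J}2^{j((\tau+d)p-d)}\sum_{\lambda\in\Lambda_j}|\langle f,\phi_\lambda\rangle|^p<\infty. \tag{5}
$$

## 3. The size of the exponent

A change of variables gives the classical identity
$$
\int_0^\infty(1-\cos\xi y)\,\frac{d\xi}{\xi^{1+r}}=c_r|y|^r\qquad(0<r<2), \tag{6}
$$
where $0<c_r<\infty$. Let $\psi_1$ be the exponent obtained from $\psi$ by restricting $\nu$ to $[-1,1]$.

**Lemma 1.**

(a) *If $\alpha<b<2$, or if $b=2$, there is a real $a$ such that $|\psi_1(\xi)-ia\xi|\le C|\xi|^b$ for all $\xi$.*

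(b) *Let $0<b<\alpha$. Let $\phi:\mathbb R^d\to\mathbb R$ be bounded, measurable, compactly supported and not almost everywhere zero. Then*
$$
R(\xi):=-\int_{\mathbb R^d}\operatorname{Re}\psi(\xi\phi(x))\,dx\ \ge\ \xi^b
$$
*for some arbitrarily large values of $\xi$.*

*Proof.* (a) We have $\int_{|t|\le1}|t|^b\,\nu(dt)<\infty$, and $\sigma=0$ unless $b=2$. If $b>1$, take $a=\mu$ and use $|e^{iy}-1-iy|\le2|y|^b$. If $b\le1$, take $a=\mu-\int_{|t|\le1}t\,\nu(dt)$ and use $|e^{iy}-1|\le2|y|^b$.

(b) If $\sigma>0$, then $R(\xi)\ge\frac12\sigma^2\|\phi\|_2^2\,\xi^2$ and we are done. Otherwise choose $r\in(b,\alpha)$ and note that
$$
R(\xi)\ge R_1(\xi):=\int_{\mathbb R^d}\int_{|t|\le1}\bigl(1-\cos(\xi t\phi(x))\bigr)\,\nu(dt)\,dx .
$$
By (6) and Tonelli's theorem,
$$
\int_0^\infty R_1(\xi)\,\frac{d\xi}{\xi^{1+r}}=c_r\|\phi\|_r^r\int_{|t|\le1}|t|^r\,\nu(dt)=\infty .
$$
Since $R_1(\xi)\le C\xi^2$, the left side would be finite if $R_1(\xi)\le\xi^b$ held for all large $\xi$. ∎

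## 4. The regularity of the noise

**Proposition 2.** *Let $0<p<\infty$ and $\tau\in\mathbb R$.*

(a) *Let $\tau<d/\alpha-d$. Suppose either that $w$ is Gaussian, or that $p<2$ and $\tau<d/p-d$. Then $w\in B^\tau_p$ almost surely.*

(b) *Let $\tau>d/\alpha-d$. Then $w\notin B^\tau_p$ almost surely.*

*Proof.* Both statements concern only the law of $w$, which (1) determines. We may therefore take
$$
w=w_1+w_2,\qquad w_2=\sum_{l=1}^M t_l(\delta_{x_l}-1).
$$
Here $w_1$ has exponent $\psi_1$, and the $(x_l,t_l)$ are the points of an independent Poisson process with finite intensity measure $dx\otimes\nu|_{\{|t|>1\}}$.

Differentiating (1) twice gives $\mathbb E\langle w_1,\varphi\rangle^2=-\psi_1''(0)\|\varphi\|_2^2$ for smooth $\varphi$ of mean zero. Thus the Fourier coefficients of $w_1$ have bounded second moments, while those of $w_2$ are almost surely bounded. Since $\sum_{m\ne0}|m|^{-2d}<\infty$, both $w_1$ and $w_2$ lie in $H^{-d}$ almost surely.

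By mollification, (1) and its analogue for $w_1$ extend to all real $\varphi\in C^d(\mathbb T^d)$ of mean zero. Fix $k>\max\{d,k(p,\tau)\}$. By (5), it remains to decide whether $S(w)$ is finite.

**(a)** Suppose first that $p<2$ and $\tau<d/p-d$. At each level, $\langle\delta_x-1,\phi_\lambda\rangle=\phi_\lambda(x)$ is uniformly bounded and is nonzero for only $O(1)$ indices $\lambda$. Since $(\tau+d)p-d<0$, we get $S(w_2)<\infty$.

If $\alpha=2$, take $b=2$. Otherwise take $b\in(\max\{p,\alpha\},2)$ close to the left endpoint. In both cases $p<b$ and $\tau<d/b-d$.

Let $X_\lambda=\langle w_1,\phi_\lambda\rangle$ with $\lambda\in\Lambda_j$. Since $\int\phi_\lambda=0$, and $|1-e^z|\le|z|$ when $\operatorname{Re}z\le0$, Lemma 1(a) and (4) give
$$
\mathbb E(1-\cos\xi X_\lambda)\le\Bigl|\int_{\mathbb T^d}\bigl(\psi_1(\xi\phi_\lambda)-ia\xi\phi_\lambda\bigr)\Bigr|\le C2^{-jd}|\xi|^b .
$$
By (6),
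$$
\mathbb E|X_\lambda|^p\le C\int_0^\infty\min\{1,2^{-jd}\xi^b\}\,\frac{d\xi}{\xi^{1+p}}=C'2^{-jdp/b}. \tag{7}
$$
As $\#\Lambda_j\le C2^{jd}$, we conclude that
$$
\mathbb E\,S(w_1)\le C\sum_j2^{jp(\tau+d-d/b)}<\infty .
$$

If $w$ is Gaussian, then $w=w_1$ and $X_\lambda$ is centred normal with variance $O(2^{-jd})$. So $\mathbb E|X_\lambda|^p\le C2^{-jdp/2}$ for every $p$, and the same summation applies with $b=2$.

**(b)** Choose $0<b<\alpha$ with $\tau>d/b-d$, and fix one generating wavelet $\phi$. By Lemma 1(b), there are arbitrarily large $\xi$ with $R(\xi)\ge\xi^b$. For such a $\xi$, define the level $j$ by
$$
2^{jd}\le\xi^b<2^{(j+1)d}.
$$

Consider the $N=2^{(j-J)d}$ wavelets of level $j$ generated by $\phi$ with $m\in2^J\mathbb Z^d$. No two of them are nonzero at the same point. Hence (1) factorizes, and their coefficients $Y_1,\dots,Y_N$ against $w$ are independent. By (1) and (4),
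$$
\mathbb E\cos\xi Y_l\le\bigl|\mathbb E\,e^{i\xi Y_l}\bigr|=\exp\bigl(-2^{-jd}R(\xi)\bigr)\le e^{-1}<\tfrac38 .
$$
By Chebyshev's inequality, with probability at least $1-64/N$,
$$
\frac1N\sum_{l=1}^N\cos\xi Y_l\le\frac12 .
$$

We have $\cos y\ge\frac34-2|2y|^p$ for all real $y$, as one sees by considering $|y|\le\frac12$ and $|y|>\frac12$ separately. On the event above, therefore, $\sum_l|2\xi Y_l|^p\ge N/8$, and
$$
S(w)\ \ge\ 2^{j((\tau+d)p-d)}\,\frac{N}{8(2\xi)^p}\ \ge\ c\,2^{jp(\tau+d-d/b)},
$$
with $c>0$ independent of $\xi$. Let $\xi\to\infty$ through the chosen values. The right side tends to infinity and the probability of the event tends to one. Hence $S(w)=\infty$ almost surely. ∎

In particular, for every $p<\alpha$ the critical smoothness of $w$ is exactly $d/\alpha-d$. On the torus, this settles the case left undetermined in [AF].

## 5. Proof of the Theorem

For $r\ge0$ put
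$$
\frac1{p_r}=\frac1{p_0}+r,\qquad \tau_r=\tau_0+dr,\qquad E_r=B^{\tau_r}_{p_r}.
$$
For $f\in E_0$ let $\rho(f)=\sup\{r\ge0:f\in E_r\}$.

**Lemma 3.** *The spaces $E_r$ decrease as $r$ increases. If $f\in E_0$, $k>k(p_0,\tau_0)$ and $r_k=(k-\tau_0)/d$, then*
$$
\min\{\kappa^{(k)}(f),r_k\}=\min\{\rho(f),r_k\}. \tag{8}
$$
*In particular, $\kappa(f)=\rho(f)$.*

*Proof.* Fact W applies to $E_r$ for $0\le r<r_k$, because $\tau_r<k$ and $d(1/p_r-1)_+-\tau_r$ is nonincreasing in $r$. Moreover, $\tau_r-d/p_r$ does not depend on $r$. So the single sequence
$$
u_\lambda=2^{|\lambda|(\tau_0+d-d/p_0)}\langle f,\phi_\lambda\rangle
$$
describes all these spaces: $f\in E_r$ if and only if $u\in\ell^{p_r}$. Since $k$ may be arbitrarily large, the nesting of the $E_r$ follows from that of the $\ell^p$ spaces.

By Fact W again, $\varepsilon_n(f)$ is comparable to $e_n$, the infimum of the $\ell^{p_0}$ quasi-norms of $u$ with $n$ entries deleted. When $u$ tends to zero, let $u_1^*\ge u_2^*\ge\cdots$ be the decreasing rearrangement of $|u|$. Then $e_n=\|(u_m^*)_{m>n}\|_{p_0}$.

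Let $0<r<r_k$.

- If $u\in\ell^{p_r}$, then $u_m^*\le\|u\|_{p_r}m^{-1/p_0-r}$. Hence $e_n=O(n^{-r})$.
- If $e_n=O(n^{-r'})$ for some $r'>r$, then $u$ tends to zero and $n^{1/p_0}u^*_{2n}\le e_n$. Hence $u_m^*=O(m^{-1/p_0-r'})$, and $u\in\ell^{p_r}$.

Both implications also hold for $p_0=\infty$. Together they give (8). ∎

*Proof of the Theorem.* By (2), $s\in E_r$ if and only if $w\in B_{p_r}^{\tau_r-\gamma}$. The smoothness $\tau_r-\gamma$ is below $d/\alpha-d$ when $r<K$, and above it when $r>K$.

Under (G) we have $K>0$. Under (S) we have
$$
\tau_r-\gamma<\frac d{p_r}-d\quad\text{for all }r\ge0,\qquad\text{and}\qquad \frac1{p_0}+K>\frac12. \tag{9}
$$

If $r\ge0$ and $r>K$, then $p_r<\infty$ in both cases. Proposition 2(b) gives $s\notin E_r$ almost surely.

Now suppose $K>0$. Take $r<K$ sufficiently close to $K$, or sufficiently large if $K=\infty$. Under (S), (9) gives $p_r<2$. So Proposition 2(a) applies in both cases, and $s\in E_r$ almost surely. By nesting, the same holds for every $0\le r<K$.

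Taking $r=0$ proves assertion 1. Taking all rational $r$ shows that, almost surely, $\rho(s)=K$ whenever $s\in E_0$. Lemma 3 then gives assertion 2. ∎

Formula (8) also says how smooth the wavelets must be. Let $k>k(p_0,\tau_0)$. If $K<\infty$, then $\kappa^{(k)}(s)=K$ as soon as $k>\gamma+d/\alpha-d$. If $K=\infty$, then $\kappa^{(k)}(s)\ge(k-\tau_0)/d$.

## 6. Comparison with the statement in [FUW]

**The indices and the drift.** Lemma 1(b) with $\phi=1_{[0,1]^d}$ gives $\beta\ge\alpha$. So the Theorem always implies the lower bound in (3).

Since $\psi-\psi_1$ is bounded, Lemma 1(a) gives $\psi(\xi)=ia\xi+O(|\xi|^b)$ at infinity. Hence $\beta=\alpha$ if $\alpha\ge1$. If $\alpha<1$, it gives $\beta=\alpha$ provided that the drift $\mu_0=\mu-\int_{|t|\le1}t\,\nu(dt)$ vanishes. In these cases $\kappa(s)$ equals the left side of (3), and the right-hand inequality follows from $\beta'\le\beta$.

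In the remaining case, $\alpha<1$ and $\mu_0\ne0$, we have $\beta=\beta'=1$. But subtracting $i\mu_0\xi$ from $\psi$ does not change (1), because the test functions have mean zero. Every noise therefore has an exponent with $\beta=\alpha$, and the upper bound in (3) must be read with that exponent. Otherwise the exponents $e^{i\xi}-1$ and $e^{i\xi}-1+i\xi$, which define the same noise, would give both $\kappa(s)=\infty$ and $\kappa(s)<\infty$.

**The gain over (3).** Let $0<\theta<2$, $t_n=2^{-n!}$, $\mu=\sigma=0$ and $\nu=\sum_nt_n^{-\theta}(\delta_{t_n}+\delta_{-t_n})$. Then $\alpha=\beta=\theta$. At $\xi_n=t_{n+1}^{\theta/2-1}$,
$$
|\psi(\xi_n)|\le4\sum_{l\le n}t_l^{-\theta}+\xi_n^2\sum_{l>n}t_l^{2-\theta}=O(t_n^{-\theta})=\xi_n^{o(1)}.
$$
Thus $\beta'=0$ and the upper bound in (3) is infinite, whereas the Theorem gives a finite exact rate.

**The order of the wavelets.** When $K=\infty$, the convention that $k$ may increase is necessary. Take $d=1$, $p_0=2$, $\tau_0=0$ and a wavelet with exactly $q$ vanishing moments. Let $\mathrm L=(d/dx)^q$ and let $w=\sum_{l=1}^M(\delta_{x_l}-1)$ be Poisson noise. Between the points $x_l$, the function $s$ is a polynomial with leading term $-Mx^q/q!$. If $M\ge1$, all but $O(1)$ of its $2^j$ orthonormal coefficients at level $j$ have modulus $c\,2^{-j(q+1/2)}$ with $c>0$. Choosing $4n\le2^j<8n$ gives $\varepsilon_n(s)\ge c'n^{-q}$ for large $n$. So $\kappa^{(k)}(s)\le q$ in this fixed basis.

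**Constants.** The paper [FUW] measures errors in homogeneous norms, which ignore the mean. A constant function has only scaling coefficients. Ignoring the mean therefore changes the error estimates only by constant factors and a shift of $n$ by at most $2^{Jd}$, and it leaves $\kappa^{(k)}$ unchanged.
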